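# A short proof of the completion theorem for the mirror octic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chen's theorem that the period map of the mirror octic can be completed by nilpotent orbits after a finite cover, and that its generic special Mumford–Tate group is $\mathrm{Sp}_6$. The completion rests on one estimate for integral Hodge classes and on Dirichlet's approximation theorem. It needs no monodromy matrices and no reduction theory. We also show that the theorem has to be stated with weak fans: a fan in the strict sense exists on no finite cover.

## 1. Introduction

The mirror octic is the family of Calabi–Yau threefolds mirror to the resolved octics in $\mathbb P(1,1,2,2,2)$. Its third cohomology is a polarized integral variation of Hodge structure of type $(1,2,2,1)$ over
$$B=\{(z_1,z_2)\in\mathbb C^2:\ z_1z_2(1-z_2)\big((1-z_1)^2-z_1^2z_2\big)\neq0\}.$$
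Let $D$ be the period domain. We prove the main theorem of Chen [Ch]. The terminology is recalled in §2.

**Theorem A.**

1. *There are a finite étale cover $B'\to B$ with neat monodromy group $\Gamma'$, a weak fan $\Sigma$ strongly compatible with $\Gamma'$, and a smooth projective normal crossing compactification $\overline{B'}$, such that the period map extends to a morphism of logarithmic manifolds $\overline{B'}\to\Gamma'\backslash D_\Sigma$. In particular, points at infinity parametrize nilpotent orbits.*
2. *At a very general point of $B$, the real special Mumford–Tate group is $\mathrm{Sp}(6,\mathbb R)$.*

**Previous proofs.** Chen, following Deng's first example [De], computes all the local monodromies numerically, finds an integral basis through mirror symmetry, and examines the intersections of conjugate cones case by case. He deduces (2) from the resulting degeneration types and a classification of Hodge representations.

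Deng and Robles [DR] then proved (1) for every variation over a surface. Their key finiteness theorem [DR, Theorem 2.2] uses fundamental sets for the centralizers of cones and a strengthening of a Siegel-set theorem of Bakker, Klingler and Tsimerman. Deng and Tsimerman [DT] complete Stein factorizations of period maps in all dimensions, without constructing a global space $\Gamma\backslash D_\Sigma$.

**What is new.** Lemmas 1 and 2 replace both Chen's computations and the reduction theory of [DR]. When two cones cross along a ray, their four generators satisfy a linear relation. We place the generators in a Euclidean lattice with no short vectors, and Dirichlet's theorem then leaves only finitely many possible rays. This proves (1) for any polarized integral variation on any smooth quasi-projective surface, so the precise choice of $B$ is immaterial. Part (2) is read off from the symbols of the Picard–Fuchs operators (§5).

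The plan of cutting cones and then blowing up (§4) is that of [DR]. The rescaling in Lemma 1 is an elementary case of the one in [Sch, CKS], and the use of integral leading terms is in the spirit of [CDK].

**Fans and weak fans.** Chen writes "fan", while [DR] quote his result with the weak fans of [KNU]. Both notions give a logarithmic manifold of nilpotent orbits and an extension of the period map. Only the second reading is correct, by the following result, which appears to be new.

**Theorem B.** *The monodromy group of the mirror octic has finite index in $\mathrm{Sp}(6,\mathbb Z)$. Let $B'\to B$ be any finite cover with neat monodromy group $\Gamma'$, and $\overline{B'}$ any smooth normal crossing compactification. Then there is no $\Gamma'$-stable fan such that each local monodromy cone of $\overline{B'}$ is contained in one of its cones.*

Theorem B is proved in §6. It is not used for Theorem A.

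## 2. Standard facts

Let $(V_{\mathbb Z},Q)$ be a fibre of a polarized integral variation, and $\Gamma\subset G_{\mathbb Z}=\mathrm{Aut}(V_{\mathbb Z},Q)$ its monodromy group. Let $\mathfrak g$ be the Lie algebra of $\mathrm{Aut}(V_{\mathbb R},Q)$. It carries the lattice $\mathfrak g_{\mathbb Z}=\mathfrak g\cap\mathrm{End}\,V_{\mathbb Z}$ and the form $S(x,y)=-\mathrm{tr}(xy)$. Both $G_{\mathbb Z}$ and $\mathfrak g$ act on $\mathfrak g$ by the adjoint action.

A *cone* is a set $\sigma=\langle A_1,\dots,A_n\rangle=\sum\mathbb R_{\ge0}A_j$ containing no line, where the $A_j$ are commuting rational nilpotent elements of $\mathfrak g$. Its relative interior is $\sigma^\circ$. For $F$ in the compact dual of $D$, the pair $(\sigma,F)$ *generates a nilpotent orbit* if $\sigma\subset F^{-1}\mathfrak g_{\mathbb C}$ and $\exp(\sum iy_jA_j)F\in D$ for all $y_j\gg0$. If such an $F$ exists, we call $\sigma$ a *Hodge cone*. Every rational ray in a Hodge cone is a Hodge cone.

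Suppose the local monodromies are unipotent. At a boundary point $x$ of a normal crossing compactification, their logarithms span the *local cone* $\sigma_x$. Together with the limit filtration $F_x$, it generates a nilpotent orbit [Sch, Theorem 4.12]. The orbit is defined up to $\Gamma$.

A set $\Sigma$ of cones, closed under taking faces, is a *fan* if two members with a common interior point are equal. It is a *weak fan* if this holds whenever the two members also generate nilpotent orbits with a common $F$. It is *strongly compatible* with $\Gamma$ if it is $\Gamma$-stable and each member is generated by logarithms of elements of $\Gamma$. The set of nilpotent orbits $(\tau,\exp(\tau_{\mathbb C})F)$ with $\tau\in\Sigma$ is denoted $D_\Sigma$.

As in the earlier proofs, the extension itself comes from the following theorem.

**Extension theorem** ([KU] for fans; [KNU, §2.5 and Theorem 2.6.6]). *Let $\Gamma$ be neat and $\Sigma$ a strongly compatible weak fan. Then $\Gamma\backslash D_\Sigma$ is a Hausdorff logarithmic manifold. Suppose that for each boundary point $x$ there is $\tau\in\Sigma$ such that $\sigma_x^\circ\subset\tau^\circ$ and $(\tau,F_x)$ generates a nilpotent orbit. Then the period map extends to a morphism into $\Gamma\backslash D_\Sigma$ sending $x$ to that orbit.*

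We use two classical results. Write $W(N)$ for the weight filtration of $N$ acting on $\mathfrak g$, centred at $0$.

**(CK)** [CK, Theorem 3.3]. For a Hodge cone $\sigma=\langle A_1,A_2\rangle$, the filtration $W=W(N)$ is the same for all $N\in\sigma^\circ$. In particular $\sigma\subset W_{-2}$. On $\mathrm{Gr}_j^{W(A_1)}\mathfrak g$, it induces the weight filtration of $A_2$, centred at $j$.

**(S)** [Sch, Theorem 6.16]. If $(\langle N\rangle,F)$ generates a nilpotent orbit, then $(W(N),F)$ is a mixed Hodge structure on $\mathfrak g$, polarized by $N$ and $S$.

We restate the polarization in a convenient form. Put $H=\bigoplus H_m$ with $H_m=\mathrm{Gr}^W_m\mathfrak g$. Let $N$ be any operator of degree $-2$ on $H$ such that every $N^m:H_m\to H_{-m}$ is bijective. It extends uniquely to an $\mathfrak{sl}_2$-action with weight spaces $H_m$. The raising operator $N^+$ is the unique solution of a linear system, so it is a regular function of $N$. Put
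$$w_N=e^Ne^{-N^+}e^N,\qquad q_N(x,y)=S(x,w_Ny).$$
For primitive $u\in H_m$, the Weyl element $w_N$ sends $N^ju$ to $(-1)^j\frac{j!}{(m-j)!}N^{m-j}u$. So (S) says that $q_N$ polarizes the Hodge structure that $F$ induces on $H$. In particular $q_N(Cx,y)$ is an inner product, where $C$ is the Weil operator. Note also that $q_{cN}=c^{-2}q_N$ on $H_{-2}$.

## 3. Cones cross in finitely many rays

In this section, cones are Hodge cones of dimension one or two. We write them as $\langle A_1,A_2\rangle$ with $A_i\in\mathfrak g_{\mathbb Z}$, taking $A_1=A_2$ for a ray.

A *marked point* of $\sigma$ is a pair $(N,F)$ such that $N\in\sigma^\circ$ is rational, $\sigma\subset F^{-1}\mathfrak g_{\mathbb C}$, and $(\langle N\rangle,F)$ generates a nilpotent orbit. Every $N'\in\sigma^\circ$ then acts on $H$ as a morphism of type $(-1,-1)$, and $q_{N'}$ is nondegenerate by (CK). By continuity, every such $q_{N'}$ is a polarization.

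Consider the lattice
$$\Lambda(N,F)=\{\xi\in\mathfrak g_{\mathbb Z}\cap W_{-2}\cap F^{-1}:\ [N,\xi]=0\}.$$
It contains $A_1$ and $A_2$. A real element of $F^{-1}\cap W_{-3}$ is zero, so $\Lambda(N,F)$ embeds in $H_{-2}$. Its image consists of Hodge classes, that is, real vectors of type $(-1,-1)$. Hence $q_N$ gives it an inner product $(\cdot,\cdot)$ and a norm $\|\cdot\|$. This Euclidean lattice depends only on $(N,F)$, and not on $\sigma$.

**Lemma 1.** *There is a constant $K$, depending only on $A_1,A_2$, with the following property. Let $(N,F)$ be a marked point with $N=A_1+t^2A_2$ and $0<t\le1$, and let $0\ne\xi\in\Lambda(N,F)$. Then*

- (a) $\|A_1\|\le K$ *and* $\|t^2A_2\|\le K$;
- (b) $\|\xi\|\ge 1/K$;
- (c) $|(\xi,t^2A_2)|\le Kt\,\|\xi\|^2$.

*Proof.* All implied constants depend only on $A_1,A_2$. Put $N_t=A_1+t^2A_2$ and $W'=W(A_1)$.

*Rescaling.* The filtration $W'$ is built from kernels and images of powers of $A_1$, so it filters $H$ by rational Hodge substructures. Let $H_{j,k}$ be the $q_{N_1}$-orthogonal complement of $W'_{j-1}H_{j+k}$ in $W'_jH_{j+k}$. Then $H=\bigoplus H_{j,k}$ is a decomposition into rational Hodge substructures, and it does not depend on $F$. Let $g_t$ act on $H_{j,k}$ by $t^k$.

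The operator $A_1$ lowers $W'$ by two, and $A_2$ preserves $W'$. So $A_1$ does not decrease the index $k$, and $A_2$ decreases it by at most two. Since $W$ and $W'$ are self-dual, $S$ pairs $H_{j,k}$ nontrivially with $H_{j',k'}$ only when $k+k'=-(j+j')\le0$. Therefore
$$g_tN_tg_t^{-1}\qquad\text{and}\qquad S(g_t^{-1}\cdot,\,g_t^{-1}\cdot)$$
are polynomials in $t$. Their values at $t=0$ are $\hat A_1+\hat A_2$ and $\hat S$, where a hat denotes the object induced on $\mathrm{Gr}^{W'}H\cong\bigoplus H_{j,k}$. The form $\hat S$ pairs $H_{j,k}$ perfectly with $H_{-j,-k}$. The operators $\hat A_1,\hat A_2$ commute and have bidegrees $(-2,0)$ and $(0,-2)$.

By (CK), $\hat A_2^k:H_{j,k}\to H_{j,-k}$ is bijective for $k\geq 0$. For $j\geq 0$, the isomorphism $A_1^j:\mathrm{Gr}^{W'}_j\mathfrak g\to\mathrm{Gr}^{W'}_{-j}\mathfrak g$ commutes with $A_2$, so it matches the weight filtrations of $A_2$. Thus $\hat A_1^j:H_{j,k}\to H_{-j,k}$ is bijective too. We obtain two commuting $\mathfrak{sl}_2$-actions. The Weyl element of $\hat A_1+\hat A_2$ is the product of their Weyl elements, and it maps $H_{j,k}$ to $H_{-j,-k}$.

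It follows that
$$p_t=q_{N_t}(g_t^{-1}\cdot,\,g_t^{-1}\cdot)$$
extends to a smooth family of nondegenerate forms for $0\le t\le1$. The form $p_0$ is rational, and the $H_{j,k}$ are $p_0$-orthogonal. The $p_t$ are polarizations for $t>0$, hence also for $t=0$.

*Uniformity in $F$.* Define $T_t$ by $p_t(x,y)=p_0(x,T_ty)$. It is positive and self-adjoint for the inner product $p_0(Cx,y)$. It does not depend on $F$, and $T_t=1+O(t)$. So its eigenvalues are $1+O(t)$ and are bounded away from zero. For Hodge classes $x,y\in H_{-2}$, writing $|x|^2=p_0(x,x)$, we get
$$p_t(x,x)\asymp|x|^2,\qquad |p_t(x,y)-p_0(x,y)|\lesssim t\,|x|\,|y|.\tag{1}$$
Let $x_k$ be the component of $x$ in $H_{-2-k,k}$. It is again a Hodge class, and (1) gives
$$\|x\|^2=p_t(g_tx,g_tx)\asymp\sum_k t^{2k}|x_k|^2.\tag{2}$$

*Proof of (a).* We have $A_1\in W'_{-2}$ and $A_2\in\ker(\mathrm{ad}\,A_1)\subset W'_0$. So $A_1$ has only components with $k\ge0$, and $A_2$ only components with $k\ge-2$. Apply (2).

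*Proof of (b).* Let $k$ be the least index with $\xi_k\ne0$. The class $\xi_k$ lies in a fixed lattice and $p_0$ is rational, so $|\xi_k|\gtrsim1$. The part of $[N,\xi]=0$ with second index $k-2$ is $t^2\hat A_2\xi_k$. Since $\hat A_2$ is injective on $H_{j,k}$ for $k>0$, we must have $k\le0$. By (2), $\|\xi\|\gtrsim t^k\ge1$.

*Proof of (c).* Keep the same $k$. If $k<0$, then $t\|\xi\|\gtrsim1$, and (c) follows from (a) and Cauchy–Schwarz. If $k=0$, then $g_t\xi$ is $p_0$-orthogonal to $(A_2)_{-2}$, while $g_t(t^2A_2)=(A_2)_{-2}+O(t)$. So (1) gives $|(\xi,t^2A_2)|\lesssim t\|\xi\|$, and (b) finishes the proof. ∎

Call a ray $\langle N\rangle$ a *crossing* of $\sigma$ and $\tau$ if their linear spans meet exactly in $\mathbb RN$ and, for some $F$, the pair $(N,F)$ is a marked point of both.

**Lemma 2.** *Fix $\sigma$ and $\tau$. As $\gamma$ ranges over $G_{\mathbb Z}$, only finitely many rays occur as a crossing of $\sigma$ and $\gamma\tau$.*

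*Proof.* We may assume $\dim\sigma=2$. Suppose there is an infinite sequence of distinct crossings; we omit the sequence index. After passing to a subsequence and ordering the generators suitably, they are given by marked points $(N,F)$ with
$$N=A_1+t^2A_2=c\,(A_3+u^2A_4),\qquad 0<t,u\le1,\quad c>0.$$
Here $A_1,A_2$ are fixed generators of $\sigma$, and $A_3,A_4$ are the images under the varying $\gamma$ of fixed generators of $\tau$. All four lie in $\Lambda(N,F)$.

Lemma 1 is invariant under $G_{\mathbb Z}$, so one constant $K$ serves for $\sigma$ and for every $\gamma\tau$. The norm attached to $N/c$ is $c\|\cdot\|$. By (a) and (b),
$$1/K\le\|A_3\|\le K/c,\qquad 1/(cK)\le\|A_1\|\le K.$$
Hence $K^{-2}\le c\le K^2$.

Write the relation as $\sum a_iA_i=0$ with $a=(1,t^2,-c,-cu^2)$. We may assume that $a$ converges to some $\alpha$. Let $I=\{i:\alpha_i\ne0\}$. By (a), the norms $\|A_i\|$ for $i\in I$ are bounded by a constant $K'$. By Dirichlet's theorem there are integers $m\ge1$ and $n_i$ for $i\in I$, with $n_1=m$ and
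$$\sum_{i\in I}|n_i-m\alpha_i|<\frac1{2KK'}.$$
The lattice vector
$$\xi=\sum_{i\in I}n_iA_i=\sum_{i\in I}(n_i-ma_i)A_i-m\sum_{i\notin I}a_iA_i$$
has bounded norm. So (c) gives $(\xi,a_iA_i)\to0$ for $i\notin I$. Pairing the last expression with $\xi$, we find
$$\|\xi\|^2\le\frac{\|\xi\|}{2K}+o(1).$$
By (b), eventually $\xi=0$. The fixed nonzero vector $\sum_{i\in I,\,i\le2}n_iA_i$ then lies in the spans of both cones, so it spans $\mathbb RN$. This contradicts the distinctness of the crossings. ∎

## 4. Proof of Theorem A(1)

Take any polarized integral variation on a smooth quasi-projective surface. Pass to the finite étale cover on which the monodromy is trivial modulo $3$. Its monodromy group $\Gamma'$ is neat. The local monodromies are quasi-unipotent [Sch, Lemma 4.5], hence unipotent. Choose a smooth projective compactification with simple normal crossing boundary. Let $\mathcal C$ be the set of all $\Gamma'$-conjugates of its nonzero local cones. It consists of finitely many orbits.

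**The weak fan.** Let $\mathcal R$ consist of the one-dimensional faces of members of $\mathcal C$ and the crossings of pairs of members of $\mathcal C$. By Lemma 2, $\mathcal R$ consists of finitely many $\Gamma'$-orbits.

If a ray of $\mathcal R$ meets the interior of $\sigma\in\mathcal C$, then it is a crossing of $\sigma$ with that ray itself. By Lemma 2 again, only finitely many rays of $\mathcal R$ meet $\sigma^\circ$. Cut each two-dimensional $\sigma\in\mathcal C$ along these rays, and call the resulting two-dimensional cones *pieces*. Put
$$\Sigma=\{0\}\cup\mathcal R\cup\{\text{pieces}\}.$$

This set is $\Gamma'$-stable and closed under faces. It is strongly compatible with $\Gamma'$, because every rational ray of a local cone $\langle\log T_1,\log T_2\rangle$ is spanned by some $\log(T_1^aT_2^b)$.

No ray of $\mathcal R$ meets the interior of a piece. So it remains to test the weak fan condition on two pieces, of $\sigma$ and $\tau$ say, with a common interior point $N$ and a common $F$. If their planes differed, $\langle N\rangle$ would be a crossing of $\sigma$ and $\tau$, and so would belong to $\mathcal R$. Hence the pieces lie in one plane. Their interiors meet, and neither has an edge in the interior of the other, so they are equal.

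**The extension.** Blowing up a double point with local logarithms $(N_1,N_2)$ produces double points with logarithms $(N_1,N_1+N_2)$ and $(N_1+N_2,N_2)$. By Euclid's algorithm, any given rational ray of $\langle N_1,N_2\rangle$ appears after finitely many such steps. So finitely many blow-ups give a compactification on which no ray of $\mathcal R$ meets the interior of a two-dimensional local cone.

Let $x$ be a boundary point of the new compactification, lying over the point $p$ of the old one. Then $\sigma_x^\circ\subset\tau^\circ\subset\sigma_p^\circ$ for some $\tau\in\Sigma$. The old boundary coordinates are units times monomials in the new ones, so $F_x\in\exp(\sigma_{p,\mathbb C})F_p$. Thus $(\sigma_p,F_x)$ generates a nilpotent orbit. Since $\tau^\circ\subset\sigma_p^\circ$, so does $(\tau,F_x)$. The extension theorem applies. ∎

## 5. Proof of Theorem A(2)

Besides the Hodge numbers, we use one fact about the mirror octic ([C+]; [CoK, Example 5.5.2.1]). The periods of a suitably normalized holomorphic three-form $\omega$ make up the six-dimensional solution space of
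$$\begin{aligned}P_1&=\delta_2^2-\tfrac14z_2(\delta_1-2\delta_2)(\delta_1-2\delta_2-1),\\ P_2&=\delta_1^2(\delta_1-2\delta_2)-z_1(\delta_1+\tfrac14)(\delta_1+\tfrac12)(\delta_1+\tfrac34),\end{aligned}$$
where $\delta_i=z_i\partial_{z_i}$. Fix a very general $b\in B$. The symbols at $b$ are
$$s_1=\theta_2^2-\tfrac14z_2(\theta_1-2\theta_2)^2,\qquad s_2=\theta_1^2\big((1-z_1)\theta_1-2\theta_2\big).$$
They are coprime, so $R=\mathbb C[\theta_1,\theta_2]/(s_1,s_2)$ has graded dimensions $1,2,2,1$.

The derivatives of $\omega$ at $b$ span $V_{\mathbb C}$, since its six periods are independent. Filter $V_{\mathbb C}$ by the order of the derivative. The associated graded space is a quotient of $R$, so it equals $R$. By Griffiths transversality and a dimension count, this filtration is the Hodge filtration. Thus $V_{\mathbb C}=\bigoplus V^{p,q}\cong R$, and $\theta_i$ acts as the map $V^{p,q}\to V^{p-1,q+1}$ induced by $\nabla_{\delta_i}$.

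Let $\mathfrak m\subset\mathfrak{sp}(V_{\mathbb C})$ be the complex Lie algebra of the special Mumford–Tate group at $b$. This group is reductive, and it is the stabilizer of the Hodge tensors. As $b$ is very general, those tensors stay Hodge under flat transport, so the $\theta_i$ kill them. Hence $\theta_1,\theta_2\in\mathfrak m$.

The local ring $R$ is indecomposable as a module over itself. So $V_{\mathbb C}$ is an indecomposable, hence irreducible, $\mathfrak m$-module. The only proper irreducible subalgebras of $\mathfrak{sp}_6$ are $\mathfrak{sl}_2$ on $\mathrm{Sym}^5\mathbb C^2$ and $\mathfrak{sl}_2\times\mathfrak{sl}_2$ on $\mathbb C^2\otimes\mathrm{Sym}^2\mathbb C^2$. Their nonzero nilpotent elements have Jordan types $(6)$, $(2,2,2)$, $(3,3)$ or $(4,2)$.

Since $z_2\ne0$, we can factor $s_1=uv$ into independent linear forms. After scaling them, coprimality gives $R=\mathbb C[u,v]/(uv,u^3-v^3)$. The element $u\in\mathfrak m$ acts by $1\mapsto u\mapsto u^2\mapsto u^3\mapsto0$ and kills $v$ and $v^2$. Its Jordan type is $(4,1,1)$. Hence $\mathfrak m=\mathfrak{sp}_6$, and Theorem A is proved. ∎

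## 6. Strict fans do not exist: proof of Theorem B

The case analysis in [Ch, §4] treats as trivial the group elements that fix an interior point of a cone. Such an element need not preserve the cone, and we show that this really happens.

**Step 1: a cone of ternary forms.** Work near the curve $Z=\{z_2=0,\ z_1\ne0,1\}$. By regularity of the Gauss–Manin connection, each period expands in powers of $z_2$ and $\log z_2$. The equation $P_1=0$ forces $\delta_2^2$ to kill the lowest term. So a nonzero period has a nonzero lowest term $f(z_1)\log z_2+g(z_1)$.

Put $\varepsilon^2=0$. This term is the $\varepsilon$-coefficient of $z_2^\varepsilon\phi$, where $\phi=f+\varepsilon g$. The equation $P_2=0$ says that $\phi$ is killed by
$$\mathcal L_\varepsilon=\delta_1^2(\delta_1-2\varepsilon)-z_1(\delta_1+\tfrac14)(\delta_1+\tfrac12)(\delta_1+\tfrac34).$$
Counting dimensions identifies the local system near $Z$ with $z_2^\varepsilon\ker\mathcal L_\varepsilon$, which is free of rank three over $\mathbb C[\varepsilon]$.

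At $z_1=1$ the leading coefficient of $\mathcal L_\varepsilon$ has a simple zero. So there are two holomorphic solutions, and the indicial equation gives a third with exponent $\frac12-2\varepsilon$.

Substitute $z_1=1+r$ and $z_2=r^2s$. Near $(r,s)=(0,0)$, the base $B$ is the complement of $rs=0$. The monodromy about $s=0$ is $e^{2\pi i\varepsilon}$, and that about $r=0$ is $\mathrm{diag}(e^{4\pi i\varepsilon},e^{4\pi i\varepsilon},-1)$. The logarithms of their unipotent parts are
$$N_s=2\pi i\varepsilon\,\mathrm{diag}(1,1,1),\qquad N_r=2\pi i\varepsilon\,\mathrm{diag}(2,2,0).$$

Thus $L=\mathrm{im}\,N_s=\ker N_s$ is a rational Lagrangian subspace. The two-dimensional cone $\sigma=\langle N_r,N_s\rangle$ lies in
$$\mathfrak u=\{X\in\mathfrak g:\ XV_{\mathbb R}\subset L\}\cong\mathrm{Sym}^2L.$$
The ternary form $N_s$ and all the forms in $\sigma^\circ$ are nondegenerate, so they have the same signature.

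**Step 2: the monodromy group $\Gamma$ is arithmetic.** Loops near $Z$ commute with $N_s$, and they act on $L$ through the monodromy group of the hypergeometric operator $\mathcal L_0$. That group is irreducible, because no exponent at $\infty$ differs by an integer from an exponent at $0$ [BH, §3]. It contains a nontrivial unipotent element, from $z_1=0$. Hence $N_s$ is indefinite, and the Zariski closure of the group contains $SO(N_s)$.

Under $SO(N_s)$, the space $\mathfrak u$ is the sum of $\mathbb RN_s$ and an irreducible five-dimensional module. So $N_s$ and the conjugates of $N_r$ under these loops span $\mathfrak u$. Therefore $\Gamma$ contains a lattice in $\exp\mathfrak u$.

The identity component of the Zariski closure of $\Gamma$ is normal in the generic derived Mumford–Tate group [An, Theorem 1]. As $\Gamma$ is infinite, §5 shows that it is Zariski dense. A discrete Zariski dense subgroup of $\mathrm{Sp}(6,\mathbb R)$ containing a lattice in the unipotent radical of a proper parabolic subgroup is itself a lattice ([Oh]; see also [BM]). So $\Gamma$, and with it $\Gamma'$, has finite index in $\mathrm{Sp}(6,\mathbb Z)$.

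**Step 3: the contradiction.** Suppose a fan as in Theorem B exists. Blowing up boundary points replaces local cones by subcones. So we may assume that $r$ and $s$ are morphisms $\overline{B'}\to\mathbb P^1$.

Choose a pair of positive integers $(a,b)$ that is not a real multiple of $(\mathrm{ord}_Er,\mathrm{ord}_Es)$ for any boundary curve $E$. Lift the arc $(r,s)=(\lambda^a,\lambda^b)$ to $B'$, and let $x\in\overline{B'}$ be its limit as $\lambda\to0^+$. Then $(a,b)$ is a positive combination of the order vectors of the boundary branches through $x$. So there are two such branches, and their order vectors are independent. Hence $\sigma_x$ is, up to conjugation by $\Gamma$, a two-dimensional subcone of $\sigma$.

Let $\tau$ be the smallest cone of the fan containing $\sigma_x$. Choose a rational $N\in\sigma_x^\circ\subset\tau^\circ$. By the fan axiom, the centralizer of $N$ in $\Gamma'$ preserves $\tau$. It permutes the primitive generators of the edges of $\tau$. So a subgroup $\Delta$ of finite index in this centralizer fixes $\sigma_x$ pointwise.

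Embed $SO(N)\subset GL(L)$ in $\mathrm{Sp}_6$ using a rational Lagrangian complement to $L$. By Step 2, $\Delta$ contains an arithmetic subgroup of $SO(N)$. Since $N$ is an indefinite ternary form, that subgroup is Zariski dense in $SO(N)$ by Borel's density theorem [Bo]. Its fixed vectors in $\mathrm{Sym}^2L$ are therefore the multiples of $N$. This contradicts $\dim\sigma_x=2$. ∎

## References

- [An] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992).
- [BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).
- [BM] Y. Benoist, S. Miquel, *Arithmeticity of discrete subgroups containing horospherical lattices*, Duke Math. J. 169 (2020).
- [Bo] A. Borel, *Density and maximality of arithmetic subgroups*, J. Reine Angew. Math. 224 (1966).
- [C+] P. Candelas, X. de la Ossa, A. Font, S. Katz, D. Morrison, *Mirror symmetry for two-parameter models I*, Nuclear Phys. B 416 (1994).
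- [CDK] E. Cattani, P. Deligne, A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995).
- [Ch] C. Chen, *Completion of a period map of Hodge type (1,2,2,1)*, arXiv:2311.10212.
- [CK] E. Cattani, A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).
- [CKS] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).
- [CoK] D. Cox, S. Katz, *Mirror Symmetry and Algebraic Geometry*, Amer. Math. Soc., 1999.
- [De] H. Deng, *Extension of period maps by polyhedral fans*, arXiv:2110.07080.
- [DR] H. Deng, C. Robles, *Completion of two-parameter period maps by nilpotent orbits*, arXiv:2312.00542.
- [DT] H. Deng, J. Tsimerman, *On the generalized toroidal completion of period mappings*, arXiv:2506.10109.
- [KNU] K. Kato, C. Nakayama, S. Usui, *Classifying spaces of degenerating mixed Hodge structures, III: Spaces of nilpotent orbits*, J. Algebraic Geom. 22 (2013); numbering as in arXiv:1011.4353.
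- [KU] K. Kato, S. Usui, *Classifying Spaces of Degenerating Polarized Hodge Structures*, Ann. of Math. Studies 169, 2009.
- [Oh] H. Oh, *Discrete subgroups generated by lattices in opposite horospherical subgroups*, J. Algebra 203 (1998).
- [Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).
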